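# A short proof that Grassmann graphs are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz proved that the $k$-dimensional subspaces of $\mathbb F_q^n$ can be listed cyclically so that consecutive subspaces meet in dimension $k-1$. We prove this for all $q,n,k$ in a few lines, using only the dimension formula for subspaces. The same argument gives cycles of every length. It also gives a code that can be encoded and decoded within Schwartz's complexity bounds, with a better encoding bound when $k\log k=o(n)$.

## 1. Introduction

The vertices of the *Grassmann graph* $\mathcal G_q(n,k)$ are the $k$-subspaces of $\mathbb F_q^n$. Their number is the Gaussian coefficient ${n\brack k}$. Two vertices $X,Y$ are adjacent if $\dim(X\cap Y)=k-1$. Since $\dim(X\cap Y)+\dim(X+Y)=2k$, two distinct vertices are adjacent whenever they contain a common $(k-1)$-subspace or lie in a common $(k+1)$-subspace.

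A *cyclic optimal Grassmannian Gray code* is a Hamilton cycle of this graph. For $k\in\{0,n\}$ there is only one vertex, and, as in [1], the one-term list counts as such a code.

**Theorem 1 (Schwartz [1]).** *For every prime power $q$, every $n\ge1$ and every $0\le k\le n$, there is a cyclic optimal Gray code in $\mathcal G_q(n,k)$.*

### Previous work

Schwartz's proof is the only one I know that covers all parameters. It fixes a hyperplane $H$ and recursively takes two codes in $H$, one for its $(k-1)$-subspaces and one for its $k$-subspaces. It then has four steps.

1. Two lemmas describe the equivalence classes of vectors that extend a $(k-1)$-subspace out of $H$.
2. Representatives of these classes are chosen successively along the first code, with a separate argument to close the cycle.
3. The second code is rotated and spliced into the result.
4. The $q$-Pascal identity shows that no subspace is missing.

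Other work covers special values of $k$. Universal cycles, which give Hamilton cycles with additional structure, have been constructed for $k=2$ [2, 3] and $k=3$ [4]. The case $k=2$ also falls under Du and Yao's work on graphs of rank 3 [5].

### What is new

The main contribution is the proof in Section 2, which needs none of the four steps above. It makes one recursive call, writes down a cycle by an explicit formula, and inserts the remaining vertices one at a time. It uses no lemmas and no counting, and the closing edge of the cycle is checked like every other edge.

Following a code for the $(k-1)$-subspaces of a hyperplane is Schwartz's idea. Enlarging a cycle inside cliques is a classical device, used for line graphs by Harary and Nash-Williams [6]. The two new observations are:

- A vector of the *next* subspace in the smaller code determines where to leave each clique. These choices are independent of one another.
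- The cliques already cover the whole graph, so the second recursive code is unnecessary.

Sections 3 and 4 derive pancyclicity and efficient coding algorithms from the construction. They play no part in the proof of Theorem 1. We do not revisit the other results of [1], which count the codes produced by its construction and treat the projective-space graph.

## 2. Proof of Theorem 1

We may assume $0<k<n$, and we use induction on $k$. For $k=1$ the graph is complete, so any order works.

Let $k\ge2$ and write $\mathbb F_q^n=H\oplus\langle e\rangle$, where $H$ is a hyperplane. By induction, the $(k-1)$-subspaces of $H$ form a cycle $U_1,\dots,U_m$, with indices taken modulo $m$. Choose any $u_i\in U_{i+1}\setminus U_i$ and put
$$
A_i=U_i+\langle e\rangle,\qquad B_i=U_i+\langle e+u_i\rangle .
$$

These $2m$ subspaces are distinct: we have $A_i\cap H=B_i\cap H=U_i$, and $A_i=B_i$ would give $u_i\in A_i\cap H=U_i$. Both $A_i$ and $B_i$ contain $U_i$. Both $B_i$ and $A_{i+1}$ lie in the $(k+1)$-subspace $U_i+U_{i+1}+\langle e\rangle$. Hence
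$$
A_1,\,B_1,\,A_2,\,B_2,\,\dots,\,A_m,\,B_m \tag{1}
$$
is a cycle.

Every other $k$-subspace meets $H$ in dimension at least $k-1$, so it contains some $U_i$. Choose one such $i$ and insert the subspace anywhere between $A_i$ and $B_i$. All terms from $A_i$ to $B_i$ contain $U_i$, so they are pairwise adjacent. The result is a Hamilton cycle. ∎

**Example.** Take $q=2$, $n=4$, $k=2$, and write vectors as the integers $0,\dots,15$ via their binary digits. Let $H=\{0,\dots,7\}$, $e=8$ and $U_i=\langle i\rangle$. Reading the subspaces $\langle i,v\rangle$ row by row gives a cycle through all 35 vertices.

| $i$ | $v$ for $A_i$ | inserted $v$ | $v$ for $B_i$ |
|---|---|---|---|
| 1 | 8 | 12, 14, 4, 6, 2 | 10 |
| 2 | 8 | 12, 13, 4, 5 | 11 |
| 3 | 8 | 9, 13, 4, 5 | 12 |
| 4 | 8 | 10, 11 | 13 |
| 5 | 8 | 9, 10 | 14 |
| 6 | 8 | 10, 11 | 15 |
| 7 | 8 | 10, 11 | 9 |

## 3. Cycles of every length

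**Corollary 2.** *If $0<k<n$, then $\mathcal G_q(n,k)$ has a cycle of every length $\ell$ with $3\le\ell\le{n\brack k}$.*

*Proof.* Count an edge as a cycle of length 2, and use induction on $k$. The case $k=1$ is clear. For $k\ge2$, use the notation of Section 2.

The vertices $A_1,\ U_1+U_2,\ B_1$ form a triangle, which gives lengths 2 and 3. For $\ell\ge2m$, stop after $\ell-2m$ insertions.

For $4\le\ell<2m$, start instead from a cycle $U_1,U_2,\dots$ of length $\lfloor \ell/2\rfloor$ in $\mathcal G_q(n-1,k-1)$. The verification of (1) did not require this cycle to be Hamiltonian, so we obtain a cycle of length $2\lfloor\ell/2\rfloor$. If $\ell$ is odd, insert $U_1+U_2$ between $A_1$ and $B_1$. ∎

## 4. Encoding and decoding

*Encoding* finds the subspace at a given position of the code. *Decoding* finds the position of a given subspace. Positions start at 0, and subspaces are represented by the echelon bases defined below.

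As in [1], we fix $q$ and write integers in base $q$. Let $M(a)$ bound the cost of multiplying or dividing $a$-digit integers. We make the usual assumptions that $M(a)/a$ is nondecreasing and $M(2a)=O(M(a))$.

Schwartz's bounds are $O(nM(nk))$ for both tasks and $O(k\log(2k)M(nk))$ for decoding alone. Enumerative coding without the Gray property is studied in [7, 8].

**Theorem 3.** *For $0<k<n$, the choices in Section 2 can be made so that encoding and decoding each take*
$$
O\big(\min\{n,\;k\log(2k)\}\cdot M(nk)\big)
$$
*operations.*

*Proof.* We realize the code as the leaves of an ordered tree and count leaves, following Cover's general method [9].

**The tree.** Put $d=n-k$ and $V_s=\langle e_1,\dots,e_s\rangle$, where $e_1,\dots,e_n$ is the standard basis. The *pivot* of a nonzero vector is the position of its last nonzero entry. Every subspace has a unique *echelon basis*: its pivots increase, and each basis vector has entry 1 at its own pivot and 0 at the other pivots.

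For $0\le j\le k$, the nodes at depth $j$ are the $j$-subspaces of $V_{d+j}$. The parent of a node is obtained by deleting its last basis vector. The leaves are the vertices of $\mathcal G_q(n,k)$.

Consider a node $U$ at depth $j<k$. Let $t$ be its last pivot, with $t=0$ at the root, and put $h=d+j+1$. A child $U+\langle v\rangle$ is specified by the pivot $s\in\{t+1,\dots,h\}$ of its last basis vector $v$ and by the $s-1-j$ free entries of $v$. Read these entries as an integer $0\le x<q^{s-1-j}$, with the zero of the field as the digit 0. Call this child $(s,x)$.

The *standard order* of the children is by decreasing $s$, and then by increasing $x$. It begins with $(h,0)=U+\langle e_h\rangle$.

**The Gray order.** Working down from the root, we change the standard order at each node $U$ by moving one child $(h,b)$, with $b\ne0$, to the end. At the root take $b=1$. At any other node, let $u$ be the last basis vector of the next sibling of $U$, where siblings are taken cyclically in their Gray order. Move the child $U+\langle e_h+u\rangle$ to the end.

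Every non-leaf has at least $q^d\ge2$ children, so this next sibling differs from $U$. Thus $u\in V_{h-1}\setminus U$, and the moved child does have the form $(h,b)$ with $b\ne0$.

Let $U^+$ be the cyclic successor of $U$ among all nodes at depth $j$. We claim that $u\in U^+$. If $U$ is not a last child, then $U^+$ is its next sibling and the claim is clear. If $U$ is a last child, then $u=e_{d+j}$. In that case $U^+$ is a first child, so it contains $e_{d+j}$.

For $j\ge1$, the passage from depth $j$ to depth $j+1$ is therefore an instance of Section 2, with $H=V_{h-1}$ and $e=e_h$. Hence the leaves form a Hamilton cycle.

Along a path from the root, each value of $b$ is found in $O(n)$ operations. The label of $U$ and its parent's value of $b$ determine the next sibling, and hence $u$. This vector already vanishes at the parent's pivots, so one row operation reduces it modulo $U$.

**Counting leaves.** For $t\le s\le h$, the number of $k$-subspaces $X$ with $X\cap V_s=U$ is
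$$
N_j(s)=q^{(k-j)(s-j)}{n-s\brack k-j}.
$$
Indeed, $X$ is specified by its $(k-j)$-dimensional image in $V_n/V_s$ together with a linear map from that image to $V_s/U$. In particular, $N_j(h)=0$.

Thus $U$ has $N_j(t)$ leaves below it. Of these, $N_j(s)$ lie below children with pivot greater than $s$. Each child with pivot $s$ has $N_{j+1}(s)$ leaves, so the moved child has
$$
w=N_{j+1}(h)=q^{(k-j-1)d}
$$
leaves.

**Decoding.** The number of leaves below the siblings that precede $(s,x)$ in the Gray order is
$$
\begin{cases}
xw & \text{if } s=h,\ x<b,\\
N_j(t)-w & \text{if } s=h,\ x=b,\\
N_j(s)+xN_{j+1}(s)-w & \text{otherwise.}
\end{cases}
$$
The position of a leaf is the sum of these numbers along its path from the root.

**Encoding.** Suppose we seek the leaf at position $p$ below $U$. First undo the move of $(h,b)$ by setting
$$
p'=\begin{cases}
p & \text{if } p<bw,\\
p+w & \text{if } bw\le p<N_j(t)-w,\\
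p-N_j(t)+(b+1)w & \text{otherwise.}
\end{cases}
$$
Find the unique $s\in\{t+1,\dots,h\}$ with
$$
N_j(s)\le p'<N_j(s-1). \tag{2}
$$
Divide $p'-N_j(s)$ by $N_{j+1}(s)$. The quotient is $x$, and the remainder is the position sought below the child $(s,x)$.

**Cost.** All integers involved have $O(nk)$ digits. Apart from evaluating the numbers $N$ and solving (2), each of the $k$ levels costs $O(M(nk))$. There are two ways to do the remaining work.

*First method.* At each level, scan $s=t+1,t+2,\dots$ until the next pivot is reached. The identities
$$
{a-1\brack r}={a\brack r}\frac{q^{a-r}-1}{q^a-1},
\qquad
{a-1\brack r-1}={a\brack r}\frac{q^{r}-1}{q^a-1}
$$
give $N_j(s)$ and $N_{j+1}(s)$ from $N_j(s-1)$ in $O(M(nk))$ operations. The initial value $N_0(0)={n\brack k}$ costs $O(kM(nk))$. Since the pivots increase, there are at most $n$ scanning steps in all. The total cost is $O(nM(nk))$.

*Second method.* As in [1], compute each required coefficient
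$$
{a\brack r}=\prod_{i=1}^r\frac{q^{a-r+i}-1}{q^i-1} \tag{3}
$$
from scratch, multiplying out the numerator and the denominator in balanced binary trees. This costs $O(\log(2k)M(nk))$. Decoding needs $O(1)$ coefficients per level. The same holds for encoding once we narrow (2) down to $O(1)$ candidates.

Since $\prod_{i\ge1}(1-2^{-i})^{-1}<4$, formula (3) gives
$$
q^{r(a-r)}\le{a\brack r}<4q^{r(a-r)}\qquad(0\le r\le a).
$$
Hence $w\le N_{j+1}(a)<4w$ for $t<a\le h$. Put $D=N_j(t)-p'$. Counting leaves by the pivot of the child turns (2) into
$$
\sum_{a=t+1}^{s-1}q^{a-1-j}N_{j+1}(a)\;<\;D\;\le\;\sum_{a=t+1}^{s}q^{a-1-j}N_{j+1}(a).
$$
So either $s=t+1$, or
$$
q^{s-j-2}<D/w<8q^{s-j-1}\le q^{s-j+2}.
$$
As $w$ is a power of $q$, the number of digits of $D$ leaves at most five candidates for $s$, each of which we test in (2). The total cost is $O(k\log(2k)M(nk))$. ∎
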